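\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\Rset{\mathbb R}
\def\Zset{\mathbb Z}
\def\Cset{\mathbb C}
\def\ind{\mathbf{1}}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\var{\mathrm{var}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\mcg{\mathcal G}
\def\mcm{\mathcal M}
\def\mcn{\mathcal N}
\def\gph{\mathrm{GPH}}
\def\gse{\mathrm{GSE}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics for Fourier Transforms and Memory Estimators\\ under Duration-Driven Long Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a class of processes whose long memory is caused by heavy tailed durations. It contains the Taqqu-Levy and Parke models. At the $j$th Fourier frequency near zero, the discrete Fourier transform is governed by a quantity $N_j$, proportional to the expected number of durations longer than the period. Its limit is stable if $N_j\to0$, Gaussian if $N_j\to\infty$, and a third infinitely divisible law in between. The log-periodogram and local Whittle estimators with bandwidth $m$ are consistent if and only if $N_m\to\infty$, and we find their limits otherwise. When they are consistent and the shocks have four moments, they are asymptotically normal with the same variance. Their rate is $\sqrt{N_m}$, which is always slower than the usual $\sqrt m$. No trimming is needed, and the shocks may be discrete. A minimax lower bound shows that no estimator can recover the rate available for Gaussian series.
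\end{abstract}

\section{Introduction}

A time series can acquire long memory from shocks that persist for a random, heavy tailed length of time. In the renewal-reward process of Taqqu and Levy (1986), each shock is replaced by the next one. In the error duration process of Parke (1999), a shock is born at every date and the shocks overlap. These processes have served as models of volatility (Liu 2000) and of employment (Parke 1999). If the durations have tail index $\alpha\in(1,2)$, both have memory parameter $d=1-\alpha/2$. Following Hsieh, Hurvich and Soulier (2007), hereafter HHS, we speak of duration-driven long range dependence (DDLRD).

HHS studied the discrete Fourier transform (DFT) of a sample of size $n$ at the $j$th Fourier frequency. They obtained a stable limit if $j\le n^\rho$ with $\rho<1-1/\alpha$, and a Gaussian limit if $j/n\to0$ and $j\ge n^\rho$ with $\rho>1-1/\alpha$. The frequencies in between were not treated. They suggested that the log-periodogram estimator (GPH) of Geweke and Porter-Hudak (1983) and the Gaussian semiparametric, or local Whittle, estimator (GSE) of K\"unsch (1987) might keep their usual properties, perhaps after trimming the lowest frequencies. They left this open, and also asked for a single theory covering both models.

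The closest result on estimation is that of Fa\"y, Roueff and Soulier (2007), for a wavelet estimator and the infinite source Poisson process. They proved consistency and the rate $n^{-\beta/(2\beta+\alpha)}$, where $\beta$ is a second order parameter. They gave no limit law and left the optimality of the rate open. Doukhan, Roueff and Rynkiewicz (2020) proved consistency of a broadband Whittle estimator for trawl processes. Dalla, Giraitis and Hidalgo (2006) gave general sufficient conditions for consistency of the GSE for nonlinear series. To our knowledge, no limit law for GPH or GSE under DDLRD was known.

We treat both models at once, and first close the gap for the DFT. The Gaussian limit holds near the origin exactly when an effective sample size $N_j$ tends to infinity, and a new law appears at the boundary. The same condition on the bandwidth is necessary and sufficient for consistency of either estimator. The suggestion that the usual properties persist turns out to be false, and trimming does not restore them. The rate is $\sqrt{N_m}=o(\sqrt m)$, the variance depends on the kurtosis of the shocks, and GPH is as efficient as GSE. The reason is that the periodogram ordinates, although asymptotically independent, are all driven by the same few long durations.

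The main difficulty is the singularity of the logarithm in GPH. For non-Gaussian linear series it has been handled by Edgeworth expansions under smoothness conditions on the innovations (Chen and Hannan 1980, Velasco 2000, Fa\"y 2010). We borrow the idea of expanding the joint law of two DFTs. We apply it only to a smoothed logarithm, and control the singularity by a concentration inequality in which the short durations supply the regularity.

Section 2 recalls the estimators, and Section 3 defines the model. Section 4 gives the limits of the DFT. Section 5 deals with consistency, asymptotic normality and the optimal rate. Section 6 contains concluding remarks. Lemmas and proofs are in the Appendix.

\section{Second order long memory}

Let $X$ be a stationary process whose spectral density $f$ is regularly varying at zero with index $-2d$, where $0<d<1/2$. For $x_j=2\pi j/n$, define
\[
D_{n,j}=\sum_{t=1}^nX_t\rme^{\rmi tx_j},\qquad I_j=\frac{|D_{n,j}|^2}{2\pi n}.
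\]
Throughout the paper, the bandwidth $m=m_n$ satisfies $m\to\infty$ and $m/n\to0$. With $\nu_j=\log j-m^{-1}\sum_{i=1}^m\log i$, the estimators are
\[
\hat d_\gph=-\frac{\sum_{j=1}^m\nu_j\log I_j}{2\sum_{j=1}^m\nu_j^2},\qquad
\hat d_\gse=\arg\min_{\delta\in\Rset}\ \sum_{j=1}^m\rme^{2\delta\nu_j}I_j .
\]
The second is the usual local Whittle estimator. By convexity, restricting $\delta$ to an interval only projects the estimator on that interval. Both are defined arbitrarily if some $I_j$ vanishes, an event whose probability tends to zero in our model.

Let $d_n^\gph$ and $d_n^\gse$ be the numbers obtained by replacing $I_j$ with $f(x_j)$ in these formulas. They converge to $d$ by regular variation. They are $d+O(x_m^\beta)$ if
\begin{equation}\label{eq:second}
f(x)=Ax^{-2d}\{1+O(x^\beta)\},\qquad x\to0,
\end{equation}
for some $A>0$ and $\beta\in(0,2]$.

For Gaussian series and suitable $m$, $\sqrt m(\hat d_\gph-d)$ is asymptotically $N(0,\pi^2/24)$ (Robinson 1995a; Hurvich, Deo and Brodsky 1998). For linear series, $\sqrt m(\hat d_\gse-d)$ is asymptotically $N(0,1/4)$ (Robinson 1995b). The best rate for Gaussian series under \eqref{eq:second} is $n^{-\beta/(2\beta+1)}$ (Giraitis, Robinson and Samarov 1997).

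\section{Formulation of the Model}\label{sec:model}

\subsection{Renewal shot noise}

We use the shot noise representation of Deo, Hsieh, Hurvich and Soulier (2006). Let $(\tau,T)$ be a pair of positive integer-valued random variables, with any dependence between them. We assume that $\mu=\esp[\tau]<\infty$, that the support of $\tau$ has greatest common divisor one, and that
\[
\bar F(t)=\pr(T>t)\ \text{ is regularly varying with index }-\alpha,\qquad 1<\alpha<2 .
\]
Let $\dots<S_0\le0<S_1<\dots$ be the birth dates of the stationary marked renewal process built on $(\tau,T)$. The shock born at $S_k$ has duration $T_k$, and $S_{k+1}=S_k+\tau_k$. The pairs $(\tau_k,T_k)$, $k\ge1$, are i.i.d. copies of $(\tau,T)$, independent of $S_1$ and of the past. The shocks $W_k$ are i.i.d. copies of a variable $W$ with mean zero and variance $\sigma^2\in(0,\infty)$, independent of the birth dates and durations. Define
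\[
X_t=\sum_{k\in\Zset}W_k\ind_{\{S_k\le t<S_k+T_k\}} .
\]
The choice $\tau=T$ gives the Taqqu-Levy process, and $\tau=1$ gives the Parke process.

\subsection{The effective sample size}

The autocovariance of $X$ at lag $t$ is $\sigma^2\mu^{-1}\esp[(T-|t|)_+]$. Hence
\[
f(x)=\frac{\sigma^2}{2\pi\mu}\,\frac{q(x)}{1-\cos x},\qquad q(x)=\esp[1-\cos xT].
\]
As $x\downarrow0$, $q(x)\sim c_\alpha\bar F(1/x)$, where $c_\alpha=\Gamma(1-\alpha)\cos(\pi\alpha/2)>0$ (Bingham, Goldie and Teugels 1989, Section 8.1). Thus $d=1-\alpha/2$. Define
\[
N_j=nq(x_j)/\mu .
\]
Near the origin, $N_j$ is asymptotically $c_\alpha$ times the expected number of shocks in the sample that last longer than $1/x_j$. Choose $a_n$ such that $n\bar F(a_n)/\mu\to1$. If $j/n\to0$ and $\ell\in[0,\infty]$, then $N_j\to c_\alpha\ell^\alpha$ if and only if $a_nx_j\to\ell$. The critical index is therefore $n/a_n$, which is $n^{1-1/\alpha}$ up to a slowly varying factor.

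\section{Asymptotics for the DFTs}

\subsection{Low and critical frequencies}

Let $t_1>t_2>\dots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\alpha t^{-\alpha-1}dt$. Let the $U_i$ be i.i.d. uniform on $[0,1]$, and let the sequences $(t_i)$, $(U_i)$ and $(W_i)$ be independent. For $\ell\ge0$, set
\[
Y(\ell)=\sum_{i\ge1}W_i\,s(\ell,t_i)\,\rme^{2\rmi\pi U_i},\qquad s(\ell,t)=\frac{2\sin(\ell t/2)}{\ell},\quad s(0,t)=t .
\]
The series converges because $\sum t_i^2<\infty$. The law of $Y(\ell)$ is isotropic and infinitely divisible with a nonzero L\'evy measure, so it is not Gaussian. It is $\alpha$-stable if $\ell=0$. If $\ell>0$, then $\esp|Y(\ell)|^2=2\sigma^2c_\alpha\ell^{\alpha-2}$ is finite.

\begin{theo}\label{theo:low}
If $j=j_n\ge1$ and $a_nx_j\to\ell\in[0,\infty)$, then $D_{n,j}/a_n$ converges in law to $Y(\ell)$.
\end{theo}

\subsection{High frequencies}

\begin{theo}\label{theo:high}
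Let $1\le j_1<\dots<j_r<n/2$ depend on $n$, with $r$ fixed and $\min_iN_{j_i}\to\infty$. Then the variables $(2\pi nf(x_{j_i}))^{-1/2}D_{n,j_i}$ converge jointly to independent standard complex Gaussian variables. Conversely, if $j/n\to0$ and $N_j\not\to\infty$, no normalization of $D_{n,j}$ has a nondegenerate Gaussian limit.
\end{theo}

\begin{rem}
These theorems remove the gap between the two ranges of HHS, and use only the variance of the shocks. If $T$ is aperiodic, every sequence $1\le j<n/2$ has a subsequence covered by one of them. The trichotomy resembles the slow, intermediate and fast growth regimes of traffic models (Mikosch, Resnick, Rootz\'en and Stegeman 2002; Gaigalas and Kaj 2003).
\end{rem}

\section{Asymptotics for the Estimators}

\subsection{Consistency}

Define the random functions
\[
H_0(u)=\esp\bigl[\log|Y(u)|^2\bigm|(t_i,W_i)_{i\ge1}\bigr],\qquad H_1(u)=\sum_{i\ge1}W_i^2s(u,t_i)^2 .
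\]
Let $\Delta_\gph(\ell)=-\frac12\int_0^1(1+\log u)H_0(\ell u)\,du$. Let $\Delta_\gse(\ell)$ be the unique root $\delta>-1/2$ of $\int_0^1(1+\log u)u^{2\delta}H_1(\ell u)\,du=0$.

\begin{theo}\label{theo:cons}
Each of $\hat d_\gph$ and $\hat d_\gse$ is consistent if and only if $N_m\to\infty$. If $a_nx_m\to\ell<\infty$, they converge in law to $\Delta_\gph(\ell)$ and $\Delta_\gse(\ell)$ respectively. These limits equal $0$ if $\ell=0$, and their supports contain $0$ for every $\ell$.
\end{theo}

In particular, a bandwidth $m=n^\rho$ with $\rho<1-1/\alpha$ makes the series appear to have short memory.

\subsection{Asymptotic normality}

Let $K_\alpha(u,v)=u^\alpha+v^\alpha-\frac12(u+v)^\alpha-\frac12|u-v|^\alpha$, and
\[
V(\alpha)=\frac14\int_0^1\!\!\int_0^1(1+\log u)(1+\log v)\frac{K_\alpha(u,v)}{(uv)^\alpha}\,du\,dv .
\]

\begin{theo}\label{theo:clt}
Assume that $N_m\to\infty$. If $\kappa=\esp[W^4]/\sigma^4<\infty$, then $0<V(\alpha)<\infty$ and
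\[
\sqrt{N_m}\,\bigl(\hat d_\gph-d_n^\gph,\ \hat d_\gse-d_n^\gse\bigr)\ \Rightarrow\ (\zeta,\zeta),\qquad\zeta\sim N\bigl(0,\kappa V(\alpha)\bigr).
\]
If $\esp[W^4]=\infty$, then $\sqrt{N_m}\,|\hat d_\gse-d_n^\gse|\to\infty$ in probability.
\end{theo}

\begin{rem}
Under \eqref{eq:second}, $\sqrt{N_m}$ is of order $\sqrt m\,(m/n)^{1/2-d}$, and both centerings can be replaced by $d$ if $N_mx_m^{2\beta}\to0$. In all cases $N_m/m\to0$. Hence, when $N_m\to\infty$ and $\kappa<\infty$, the usual confidence intervals of length $O(m^{-1/2})$ have limiting coverage zero.
\end{rem}

\begin{rem}
No frequency is trimmed. Deleting the lowest $o(m)$ frequencies and recentering the $\nu_j$ leaves Theorems \ref{theo:cons} and \ref{theo:clt} unchanged, since the proofs allow general weights.
\end{rem}

\subsection{The optimal rate}

Fix $d_0\in(0,1/2)$, $\beta\in(0,2]$, a law of $W$ with $\kappa<\infty$, and either the Parke or the Taqqu-Levy model. Let $\mathcal C_n$ be the set of laws of $T$, as in Section \ref{sec:model}, such that $|d-d_0|\le1/\log n$ and, for some $A\in[1/B,B]$,
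\[
|A^{-1}x^{2d}f(x)-1|\le Bx^\beta,\qquad 0<x\le\pi .
\]
Here $B$ is a sufficiently large constant. Set $\alpha_0=2-2d_0$ and $r_n=n^{-\beta/(2\beta+\alpha_0)}$.

\begin{theo}\label{theo:minimax}
There is a constant $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat d}\ \sup_{\mathcal C_n}\pr(|\hat d-d|\ge cr_n)\ge1/4,
\]
where the infimum is over all estimators based on $X_1,\dots,X_n$. If $m=\lfloor n^{1-1/(2\beta+\alpha_0)}\rfloor$, then
\[
\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal C_n}\pr(|\hat d_\gse-d|\ge\Lambda r_n)=0 .
\]
\end{theo}

Since $\alpha_0>1$, this rate is slower than the Gaussian one. By Theorem \ref{theo:clt}, GPH attains it at each fixed law satisfying \eqref{eq:second} with $d=d_0$. The lower bound adapts the two-point argument of Hall and Welsh (1984) for tail indices.

\section{Concluding remarks; topics for future research}

\begin{enumerate}
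\item Theorem \ref{theo:minimax} answers, for the Parke and Taqqu-Levy models, the question of optimality that Fa\"y, Roueff and Soulier (2007) raised for the infinite source Poisson process. Their model allows shocks that have nonzero mean and depend on the durations. Our results do not cover such shocks.
\item Inference based on Theorem \ref{theo:clt} requires an estimate of $\kappa/N_m$, which we do not provide. We have not studied finite sample accuracy. It may be poor for small $d$, where the very low frequencies contribute heavily to $V(\alpha)$.
\item When $\esp[W^4]=\infty$ and $N_m\to\infty$, both estimators remain consistent, but we have not determined their limit laws.
\end{enumerate}

\bigskip
\begin{center}{\bf APPENDIX}\end{center}
\appendix

\section{Lemmas}

We take $\sigma=1$, identify $\Cset$ with $\Rset^2$, and assume that $n$ is large. Positive constants $c$ and $C$ do not depend on $n$ or on the frequencies. Fix $1<p<\alpha<p'<2$. By Potter's bounds, uniformly over real $j\in[1,m]$,
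\begin{equation}\label{eq:potter}
N_j\asymp n\bar F(1/x_j),\qquad N_j\ge c\,(j/m)^{p'}N_m,\qquad N_j/j\to0 .
\end{equation}
Let $M$ be the number of births in $[1,n]$, and let $\theta=\mu M/n$. Then $\esp[\theta]=1$, $\theta\le\mu$, and $\theta\to1$ almost surely. Let $\Omega=\{\theta\ge1/2\}$, and let $\mcg$ be the $\sigma$-field of the birth dates and durations. Martingales refer to the filtration $\mathcal F_k=\sigma(S_1;\ \tau_i,T_i,W_i,\ 1\le i\le k)$, for which $S_k$ and $\{k\le M\}$ are predictable. Sums over $k$ run from $1$ to $M$. Define
\begin{gather*}
e_j(t)=\sum_{s=0}^{t-1}\rme^{\rmi sx_j},\qquad b_j^2=2\pi nf(x_j)=\frac{N_j}{1-\cos x_j},\qquad g_j=e_j/b_j,\\
\tilde D_j=\sum_kW_k\rme^{\rmi x_jS_k}e_j(T_k),\qquad c_{kj}=\rme^{\rmi x_jS_k}g_j(T_k),\qquad Z_j=\tilde D_j/b_j=\sum_kW_kc_{kj}.
\end{gather*}
Then
\begin{equation}\label{eq:g}
|g_j(t)|^2=\frac{1-\cos x_jt}{N_j}\le\frac2{N_j},\qquad\esp|g_j(T)|^2=\frac\mu n,\qquad\esp|Z_j|^2=1 .
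\end{equation}

We call an array of weights $(w_j)_{1\le j\le m}$ \emph{admissible} with limit $w$ if $w_{\lceil um\rceil}\to w(u)$ for $0<u\le1$, and $|w_j|\le C(m/j)^b$ for some $b<1$. It is \emph{strongly admissible} if such a bound holds for every $b>0$. The $\nu_j$ are strongly admissible with limit $1+\log u$, and $m^{-1}\sum\nu_j^2\to1$.

\begin{lem}\label{lem:birth}
For $h\in\Zset$, let $R_h=\sum_k\rme^{\rmi x_hS_k}$.
\begin{enumerate}
\item[(i)] If $g$ is bounded, then $\sum_k\rme^{\rmi x_hS_k}g(T_k)=R_h\esp[g(T)]+\mcm$, where
\[
\esp|\mcm|^2=(n/\mu)\var(g(T)),\qquad\esp|\mcm|^4\le C\{(n\esp|g(T)|^2)^2+n\esp|g(T)|^4\}.
\]
\item[(ii)] $\sum_{h=0}^{n-1}|R_h|^2\le n^2$, and $\max_{0<h<n}\|R_h\|_2=o(n)$.
\item[(iii)] There is a constant $c_1>0$ such that, on $\Omega$, $M-|R_{2j}|\ge c_1n$ for all $1\le j\le m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) $\mcm$ is a sum of at most $n$ martingale differences. The second bound is Rosenthal's inequality (Hall and Heyde 1980, Theorem 2.12).

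(ii) The $S_k$ are distinct, so Parseval's identity gives $\sum_h|R_h|^2=nM$. For the second claim we may assume $h\le n/2$. Let $x=x_h$ and $\phi(x)=\esp[\rme^{\rmi x\tau}]$. Telescoping gives
\[
(\phi(x)-1)R_h=\rme^{\rmi xS_{M+1}}-\rme^{\rmi xS_1}-\sum_k\rme^{\rmi xS_k}\{\rme^{\rmi x\tau_k}-\phi(x)\}.
\]
The last sum has second moment at most $n\esp|\rme^{\rmi x\tau}-1|^2\le2n\mu x$. By aperiodicity and $\phi'(0)=\rmi\mu$, we have $|\phi(x)-1|\ge cx$ on $[0,\pi]$. Thus $\|R_h\|_2\le Cnh^{-1/2}$. For fixed $h\ne0$, the law of large numbers for $S_k$ gives $R_h/n\to\mu^{-1}\int_0^1\rme^{2\rmi\pi hu}du=0$, boundedly. These two facts prove the claim.

(iii) Write $M-|R_{2j}|=\sum_k\{1-\cos(x_{2j}S_k-\arg R_{2j})\}$. The points $\rme^{\rmi x_{2j}t}$, $1\le t\le n$, cover uniformly the roots of unity of some order at least $\pi/x_j$. An arc of length $2\eta$ therefore contains at most $n(\eta+x_j)/\pi$ of them. Take $\eta=\pi/(8\mu)$, so that this is at most $n/(4\mu)$. On $\Omega$, at least $n/(4\mu)$ terms of the sum are then at least $1-\cos\eta$.
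\end{proof}

We record two consequences. Let $N=\min(N_j,N_{j'})$. By (i) and \eqref{eq:g},
\begin{equation}\label{eq:cov}
\sum_kc_{kj}\bar c_{kj'}=R_{j-j'}\esp[g_j\bar g_{j'}(T)]+\mcm,\qquad
\sum_kc_{kj}c_{kj'}=R_{j+j'}\esp[g_jg_{j'}(T)]+\mcm' .
\end{equation}
Both expectations have modulus at most $\mu/n$, and the first term equals $\theta$ when $j=j'$. The remainders are $O(N^{-1/2})$ in $L^2$, and also in $L^4$ if $N\ge1$.

Next, for real $J\in[1,m]$, let $B_J$ be the set of integers in $(J/2,J]$. Then $N_j\asymp N_J$ on $B_J$. By (ii),
\begin{equation}\label{eq:parseval}
\sum_{j,j'\in B_J}\bar R_{jj'}^2\le CJ,\qquad\text{where }\ \bar R_{jj'}=\frac{|R_{2j}|+|R_{2j'}|+|R_{j+j'}|+|R_{j-j'}|}n .
\end{equation}

\begin{lem}\label{lem:pp}
If $1\le j=o(n)$, the point process $\{(T_k/a_n,\,W_k,\,jS_k/n\bmod1):1\le k\le M\}$ converges in law to $\{(t_i,W_i,U_i)\}$ on $(0,\infty]\times[-\infty,\infty]\times\Rset/\Zset$.
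\end{lem}

\begin{proof}
Let $g\ge0$ be continuous and vanish when its first argument is at most $\epsilon$. Let $y_k$ be its value at the $k$th point, and let $p_k=\esp[1-\rme^{-y_k}\mid\mathcal F_{k-1}]\le\bar F(\epsilon a_n)=O(1/n)$. By Lemma \ref{lem:birth}(ii) and Weyl's criterion, $(\mu/n)\sum_k\delta_{jS_k/n}$ converges in probability to Lebesgue measure on the circle. By regular variation, it follows that
\[
\sum_kp_k\ \to\ \lambda=\int_0^1\!\!\int_0^\infty\esp[1-\rme^{-g(t,W,u)}]\,\alpha t^{-\alpha-1}\,dt\,du
\]
in probability. Hence $\prod_k(1-p_k)\to\rme^{-\lambda}$. The product $\prod_k\rme^{-y_k}/(1-p_k)$ has mean one and is uniformly bounded. Therefore $\esp[\prod_k\rme^{-y_k}]\to\rme^{-\lambda}$, which is the required Laplace functional.
\end{proof}

We shall use Esseen's inequality (Tao and Vu 2006, Lemma 7.17). If a random vector in $\Rset^2$ has characteristic function $\Phi$, then it falls in any given disc of radius $y$ with probability at most $C_uy^2\int_{|\xi|\le u/y}|\Phi(\xi)|\,d\xi$, for every $u>0$. Let $\varphi$ be the characteristic function of $W$. Since $|\varphi(v)|\le\rme^{-v^2/4}$ near zero, we obtain the following. If the $c_k\in\Cset$ are deterministic with $|c_k|\le r$, then
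\begin{equation}\label{eq:esseen}
\sup_z\pr\Bigl(\Bigl|\sum W_kc_k-z\Bigr|\le y\Bigr)\le\frac{Cy^2}{\sum|c_k|^2-|\sum c_k^2|},\qquad y\ge r .
\end{equation}
Indeed, the denominator is twice the smallest eigenvalue of the covariance matrix.

Fix $r_0\ge1$ with $\pr(T\le r_0)>0$, and set $\Omega^*=\Omega\cap\{\min_{j\le m}|\tilde D_j|>r_0\}$.

\begin{lem}\label{lem:small}
We have $\min_{j\le m}|\tilde D_j|\to\infty$ in probability, so that $\pr(\Omega^*)\to1$. For $j\le m$, $r_0\le r\le1/x_j$ and all $y>0$,
\begin{equation}\label{eq:small}
\pr(|\tilde D_j|\le yr,\ \Omega^*)\le C\,\frac{y^2+y^p}{n\bar F(r)} .
\end{equation}
In particular,
\begin{equation}\label{eq:smallZ}
\pr(|Z_j|\le y,\ \Omega^*)\le C(y^2+y^pN_j^{p/2-1}),\qquad
\esp\bigl[\ind_{\Omega^*}\bigl|\log|Z_j|\bigr|\bigr]\le C\{1+\log(1+1/N_j)\}.
\end{equation}
\end{lem}

\begin{proof}
Let $c_k=\rme^{\rmi x_jS_k}e_j(T_k)\ind_{\{T_k\le r\}}$. For $t\le1/x_j$ we have $2t/\pi\le|e_j(t)|\le t$. By Karamata's theorem, $v=\esp[|e_j(T)|^2;\,T\le r]\asymp r^2\bar F(r)$. By Lemma \ref{lem:birth}(i) and (iii), on $\Omega$,
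\[
\sum_k|c_k|^2-\Bigl|\sum_kc_k^2\Bigr|\ge c_1nv-|\mcm|-|\mcm'|,\qquad\esp|\mcm|^2+\esp|\mcm'|^2\le2nr^2v .
\]
The left side is thus at least $c_1nv/2$, except with probability $Cr^2/(nv)$. Apply \eqref{eq:esseen} conditionally on $\mcg$ and on the shocks with $T_k>r$. This gives
\begin{equation}\label{eq:small0}
\pr(|\tilde D_j|\le yr,\ \Omega)\le\frac{Cy^2}{n\bar F(r)},\qquad y\ge1 .
\end{equation}
Take $r=r_0$ and sum over $j\le m$. Since $m/n\to0$, the first claim follows.

Next, \eqref{eq:small0} gives \eqref{eq:small} for $y\ge1$. If $r_0\le yr<r$, apply \eqref{eq:small0} at scale $yr$ and use Potter's bound $\bar F(yr)\ge cy^{-p}\bar F(r)$. If $yr<r_0$, the event is empty.

Finally, take $r=1/x_j$ and use $b_jx_j\asymp N_j^{1/2}$ to get the first part of \eqref{eq:smallZ}. The second follows by integration and from $\esp|Z_j|^2=1$.
\end{proof}

\begin{lem}\label{lem:edge}
We have $\max_j|D_{n,j}-\tilde D_j|=O_P(1)$. Let $(w_j)$ be admissible. If $N_m\to\infty$, and $g(z)=|z|^2$ or $g(z)=\log|z|^2$, then
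\[
\frac1m\sum_{j=1}^m|w_j|\,|g(D_{n,j}/b_j)-g(Z_j)|=O_P(1/b_m)=o_P(N_m^{-1/2}).
\]
If $a_nx_m$ is bounded, then $m^{-1}\sum_{j\le m}|w_j|\,\bigl|\log|D_{n,j}/\tilde D_j|\bigr|=o_P(1)$.
\end{lem}

\begin{proof}
Let $E_t=\sum_{k\in\Zset:\,S_k\le t}|W_k|(S_k+T_k-1-t)_+$. This sequence is stationary. It is finite because the expected number of shocks alive at time $t$ is $\esp[T]/\mu$. The first claim follows from $|D_{n,j}-\tilde D_j|\le E_0+E_n$. The claim for $|z|^2$ then follows from $\esp|Z_j|^2=1$ and $b_j\ge cb_m$.

For the logarithm, fix $L$. On the event $\{E_0+E_n\le L,\ \min_{j\le m}|\tilde D_j|>2L\}$ we have $\bigl|\log|D_{n,j}/\tilde D_j|\bigr|\le2L/|\tilde D_j|$. Since $p>1$, integrating \eqref{eq:small} against $y^{-2}dy$ gives
\[
\esp[\ind_{\Omega^*}/|\tilde D_j|]\le Cr^{-1}\{n\bar F(r)\}^{-1/2}\qquad\text{if }r_0\le r\le1/x_m\text{ and }n\bar F(r)\ge c .
\]
Take $r=1/x_m$ in the first case, and a small multiple of $a_n$ in the second.
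\end{proof}

\begin{lem}\label{lem:sum}
Let $N_m\to\infty$, and let $\xi_1,\dots,\xi_m$ be random variables. Assume that, for $1\le J\le m$ and all deterministic $|v_j|\le1$,
\[
\esp\Bigl|J^{-1}\sum_{j\in B_J}v_j\xi_j\Bigr|\le\varepsilon_n(J)N_J^{-1/2},
\]
where $\varepsilon_n$ is uniformly bounded and $\varepsilon_n(m2^{-i})\to0$ for each $i$. Then $m^{-1}\sum_jw_j\xi_j=o_P(N_m^{-1/2})$ for all strongly admissible weights.
\end{lem}

\begin{proof}
Sum over $J=m2^{-i}\ge1$ and use \eqref{eq:potter}. This gives
\[
N_m^{1/2}\,\esp\Bigl|m^{-1}\sum_jw_j\xi_j\Bigr|\le C\sum_i2^{-i(1-b-p'/2)}\varepsilon_n(m2^{-i}).
\]
Choose $b<1-p'/2$ and apply dominated convergence.
\end{proof}

\begin{lem}\label{lem:quad}
Let $N_m\to\infty$, and let $(w_j)$ be strongly admissible with limit $w$. Define $\Xi(t)=m^{-1}\sum_jw_j|g_j(t)|^2$. Then
\begin{gather}
\frac1m\sum_{j=1}^mw_j|Z_j|^2=\sum_kW_k^2\,\Xi(T_k)+o_P(N_m^{-1/2}),\label{eq:diag}\\
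\frac n\mu N_m\esp[\Xi(T)^2]\to\Sigma(w)=\int_0^1\!\!\int_0^1w(u)w(v)\frac{K_\alpha(u,v)}{(uv)^\alpha}\,du\,dv<\infty.\label{eq:var}
\end{gather}
If also $\sum_jw_j=0$ and $\kappa<\infty$, then $N_m^{1/2}m^{-1}\sum_jw_j|Z_j|^2\Rightarrow N(0,\kappa\Sigma(w))$.
\end{lem}

\begin{proof}
Let $O_j=\sum_{k\ne l}W_kW_lc_{kj}\bar c_{lj}$. Then $\esp[O_jO_{j'}]$ is the sum of two terms $\esp[\sum_{k\ne l}u_k\bar u_l]$, with $u_k=c_{kj}c_{kj'}$ and with $u_k=c_{kj}\bar c_{kj'}$. In each case $u_k=\rme^{\rmi x_hS_k}g(T_k)$, where $h=j\pm j'$. Put $\lambda=\esp[g(T)]$, so that $|\lambda|\le\mu/n$. By Lemma \ref{lem:birth}(i),
\[
\esp\sum_{k\ne l}u_k\bar u_l=\esp|\lambda R_h+\mcm|^2-\frac n\mu\esp|g(T)|^2
=|\lambda|^2\Bigl(\esp|R_h|^2-\frac n\mu\Bigr)+2\,\mathrm{Re}\,\esp[\lambda R_h\bar\mcm].
\]
For $j,j'\in B_J$, this is at most $C(\|\bar R_{jj'}\|_2^2+n^{-1}+\|\bar R_{jj'}\|_2N_J^{-1/2})$ in modulus. By \eqref{eq:parseval},
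\[
\esp\Bigl|J^{-1}\sum_{j\in B_J}v_jO_j\Bigr|^2\le C\{J^{-1}+(JN_J)^{-1/2}\}.
\]
By \eqref{eq:potter}, this is $o(1/N_J)$ uniformly in $J$. Lemma \ref{lem:sum} gives \eqref{eq:diag}.

Next, we have
\[
\esp[(1-\cos xT)(1-\cos yT)]=q(x)+q(y)-\tfrac12q(x+y)-\tfrac12q(x-y).
\]
Call this $q(x,y)$. By the Cauchy-Schwarz inequality, $0\le q(x,y)\le2\{q(x)q(y)\}^{1/2}$. The left side of \eqref{eq:var} equals
\[
\frac1{m^2}\sum_{j,j'}w_jw_{j'}\frac{q(x_m)\,q(x_j,x_{j'})}{q(x_j)\,q(x_{j'})} .
\]
The summand is bounded by $C(jj'/m^2)^{-b-p'/2}$. Regular variation and dominated convergence give \eqref{eq:var}.

If $\sum w_j=0$, then $\esp[\Xi(T)]=0$ by \eqref{eq:g}. The variables $N_m^{1/2}W_k^2\Xi(T_k)\ind_{\{k\le M\}}$ are then martingale differences, and the sum of their conditional variances tends to $\kappa\Sigma(w)$. To check Lindeberg's condition, split $\Xi$ according to whether $j>\eta m$ or $j\le\eta m$. The first part is bounded by $C_\eta/N_m$, so it satisfies the condition because $\esp[W^4]<\infty$. By the domination above, the variance due to the second part tends to zero with $\eta$, uniformly in $n$. The martingale central limit theorem (Hall and Heyde 1980, Corollary 3.1) concludes the proof.
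\end{proof}

We now turn to the logarithm. Let $\mcn$ be the standard complex Gaussian law, let $\gamma$ be Euler's constant, and define
\[
\psi(z)=\log|z|^2+\gamma+1-|z|^2 .
\]
This function is radial, and $\int_0^\infty(\log y+\gamma+1-y)y^i\rme^{-y}dy=0$ for $i=0,1$. Hence $\psi$ is orthogonal in $L^2(\mcn)$ to every polynomial of degree at most three.

Let $\chi$ be a smooth radial function, equal to one near zero and supported in the unit disc. Let $\phi_K$ be the Schwartz function with Fourier transform $\chi(\cdot/K)$, and set $\psi_K=\psi*\phi_K$ for large $K$. Convolution with $\phi_K$ preserves polynomials. Jensen's formula therefore gives $\psi_K(z)-\psi(z)=2\int_{|y|>|Kz|}\log(|y|/|Kz|)\,\phi_1(y)\,dy$. It follows that
\begin{equation}\label{eq:moll}
|\psi_K(z)-\psi(z)|\le C\,\frac{1+\log^-|Kz|}{(1+|Kz|)^4},\qquad
|\psi_K(z)|\le C\{1+|z|^2+\log^-(|z|\vee K^{-1})\}.
\end{equation}
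By the classical formula for the Fourier transform of $\log|z|$, there is an absolute constant $c_0$ such that
\begin{equation}\label{eq:fourier}
\psi_K(z)=c_0-|z|^2+\frac1\pi\int_{\Rset^2}\bigl\{\ind_{\{|\xi|\le1\}}-\chi(\xi/K)\rme^{\rmi\langle\xi,z\rangle}\bigr\}\frac{d\xi}{|\xi|^2}.
\end{equation}

\begin{lem}\label{lem:edgeworth}
Assume that $\kappa<\infty$. Let $A_k\in\Cset^2=\Rset^4$ be finitely many deterministic vectors with $|A_k|\le\eta$ and $\rho=\|\sum A_kA_k^\top-\frac12\mathrm{Id}\|\le1/8$. Let $(Z,Z')=\sum W_kA_k$ and $K=\eta^{-3/4}$. If $\eta$ is small enough, then
\[
|\esp[\psi_K(Z)\psi_K(Z')]|\le C\rho^3+\omega(\eta)\eta^2 ,
\]
where the function $\omega$ depends only on the law of $W$ and tends to zero at zero.
\end{lem}

\begin{proof}
Let $\Phi$ be the characteristic function of $(Z,Z')$, and let $|\xi|\le2K$. Then $|\langle\xi,A_k\rangle|\le2\eta^{1/4}$, and $\sum|A_k|^2\le3$. The function $\log\varphi$ is of class $C^4$ near zero. Taylor's formula gives
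\[
\Phi(\xi)=\rme^{-|\xi|^2/4+Q(\xi)},\qquad Q=Q_2+Q_3+Q_4+\Theta .
\]
Here $Q_2$, $Q_3$ and $Q_4$ are homogeneous polynomials of degrees $2$, $3$ and $4$, with coefficients $O(\rho)$, $O(\eta)$ and $O(\eta^2)$. The remainder $\Theta$ and its derivatives up to order four are $o(\eta^2)(1+|\xi|)^4$, by continuity of $(\log\varphi)^{(4)}$. Moreover $|Q|\le(\rho/2+C\eta^{1/4})|\xi|^2\le|\xi|^2/8$.

Set $P=1+Q_2+Q_3+Q_4+\frac12(Q_2+Q_3)^2$. Then
\[
\rme^Q-P=(\rme^Q-1-Q-\tfrac12Q^2)+\Theta+\tfrac12(Q_4+\Theta)(Q+Q_2+Q_3).
\]
By the chain rule, $\Phi-P\rme^{-|\xi|^2/4}$ and its derivatives up to order four are bounded on $\{|\xi|\le2K\}$ by
\begin{equation}\label{eq:err}
C\{\rho^3+o(\eta^2)\}\,\rme^{-|\xi|^2/10}.
\end{equation}

Let $\Pi$ be a signed measure on $\Cset$ with a finite second moment. By \eqref{eq:fourier}, $\int\psi_K\,d\Pi$ is a linear functional of its Fourier transform $\hat\Pi$, bounded by
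\[
C\sup_{|\xi|\le K}(1+|\xi|)\max_{|a|\le2}|\partial^a\hat\Pi(\xi)|,
\]
with $C$ independent of $K$. Apply this in each of the two variables and use \eqref{eq:err}. We obtain
\[
\esp[\psi_K(Z)\psi_K(Z')]=\iint\psi_K(z)\psi_K(z')P^*(z,z')\,\mcn(dz)\,\mcn(dz')+O(\rho^3)+o(\eta^2).
\]
Here $P^*$ is the polynomial such that $P^*\cdot(\mcn\otimes\mcn)$ has Fourier transform $P\rme^{-|\xi|^2/4}$. It has bounded coefficients and degree at most six. Each of its monomials thus has degree at most three in $z$ or in $z'$.

For a fixed monomial $\varpi$ on $\Rset^2$, \eqref{eq:fourier} gives
\[
\int(\psi_K-\psi)\varpi\,d\mcn=\frac1\pi\int\{1-\chi(\xi/K)\}\,\widehat{\varpi\mcn}(\xi)\frac{d\xi}{|\xi|^2}=O(K^{-4})=O(\eta^3).
\]
By the orthogonality property of $\psi$, the double integral is $O(\eta^3)$.
\end{proof}

\begin{lem}\label{lem:log}
Assume that $N_m\to\infty$ and $\kappa<\infty$. Let $\hat Z_j=\theta^{-1/2}Z_j$. For strongly admissible weights, $m^{-1}\sum_jw_j\psi(\hat Z_j)=o_P(N_m^{-1/2})$.
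\end{lem}

\begin{proof}
We apply Lemma \ref{lem:sum} to $\xi_j=\ind_{\Omega^*}\psi(\hat Z_j)$. Fix $J$, write $N=N_J$, and let $N_*$ be a large constant. If $N\le N_*$, then \eqref{eq:smallZ} gives $\esp|\xi_j|\le CN^{-1/2}$ on $B_J$, which is enough.

Suppose that $N>N_*$. On $\Omega$, the vectors $A_k=\theta^{-1/2}(c_{kj},c_{kj'})$, for $j,j'\in B_J$, have norm at most $\eta=CN^{-1/2}$. Let $K=\eta^{-3/4}\asymp N^{3/8}$. By \eqref{eq:moll} and \eqref{eq:smallZ},
\begin{equation}\label{eq:s1}
\esp\bigl[\ind_{\Omega^*}|\psi(\hat Z_j)-\psi_K(\hat Z_j)|\bigr]\le C(K^{-2}+K^{-p}N^{p/2-1})\le CN^{-3/4}.
\end{equation}

Let $\Omega_j\in\mcg$ be the part of $\Omega$ on which $\sum_k|c_{kj}|^2\le2\mu$ and $\sum_k|c_{kj}|^2-|\sum_kc_{kj}^2|\ge c_1/2$. By \eqref{eq:cov} and Lemma \ref{lem:birth}(iii), $\pr(\Omega\setminus\Omega_j)\le CN^{-2}$. Also $\esp|Z_j|^4\le C\esp[(\sum_k|c_{kj}|^2)^2]\le C$. By \eqref{eq:moll} and the Cauchy-Schwarz inequality,
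\begin{equation}\label{eq:s2}
\esp\bigl[\ind_{\Omega\setminus\Omega_j}|\psi_K(\hat Z_j)|\bigr]\le CN^{-1}\log N .
\end{equation}
On $\Omega_j$, \eqref{eq:esseen} gives $\pr(|\hat Z_j|\le y\mid\mcg)\le Cy^2$ for $y\ge K^{-1}$, and we have $\esp[|\hat Z_j|^4\mid\mcg]\le C$. By \eqref{eq:moll}, it follows that
\begin{equation}\label{eq:s3}
\esp[\psi_K(\hat Z_j)^2\mid\mcg]\le C\quad\text{on }\Omega_j .
\end{equation}

For $j\ne j'$, let $\rho_{jj'}=\|\sum_kA_kA_k^\top-\frac12\mathrm{Id}\|$. By \eqref{eq:cov}, on $\Omega$, $\rho_{jj'}$ is at most $C\bar R_{jj'}$ plus a term that is $O(N^{-1/2})$ in $L^4$. Use Lemma \ref{lem:edgeworth} conditionally on $\mcg$ when $\rho_{jj'}\le1/8$, and \eqref{eq:s3} otherwise. This yields
\begin{align*}
\bigl|\esp[\ind_{\Omega_j\cap\Omega_{j'}}\psi_K(\hat Z_j)\psi_K(\hat Z_{j'})]\bigr|
&\le C\esp[\ind_\Omega(1\wedge\rho_{jj'}^3)]+\omega(\eta)\eta^2\\
&\le C\{\esp[\bar R_{jj'}^2]+N^{-3/2}+\omega(\eta)N^{-1}\}.
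\end{align*}
Sum over $j,j'\in B_J$, using \eqref{eq:parseval}, and \eqref{eq:s3} for the terms $j=j'$. Together with \eqref{eq:s1} and \eqref{eq:s2}, this gives
\[
\esp\Bigl|J^{-1}\sum_{j\in B_J}v_j\xi_j\Bigr|\le C\bigl\{(N/J)^{1/2}+N^{-1/4}+\omega(\eta)^{1/2}\bigr\}N^{-1/2}.
\]
By \eqref{eq:potter}, the factor in braces is bounded, and it tends to zero when $J=m2^{-i}$ with $i$ fixed.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theo:low}]
Let $D_j^\epsilon$ be the part of $\tilde D_j$ with $T_k>\epsilon a_n$. By Karamata's theorem,
\begin{equation}\label{eq:trunc}
\limsup_{n\to\infty}\max_j\esp|\tilde D_j-D_j^\epsilon|^2/a_n^2\le\limsup_{n\to\infty}n\esp[T^2;\,T\le\epsilon a_n]/a_n^2\le C\epsilon^{2-\alpha}.
\end{equation}
We have $e_j(\lfloor ta_n\rfloor)/a_n\to\rme^{\rmi\ell t/2}s(\ell,t)$, locally uniformly in $t$. By Lemma \ref{lem:pp}, $D_j^\epsilon/a_n$ converges in law to $\sum_{t_i>\epsilon}W_is(\ell,t_i)\rme^{\rmi(2\pi U_i+\ell t_i/2)}$. The shifts $\ell t_i/2$ do not change this law. Let $\epsilon\to0$ and use Lemma \ref{lem:edge}.
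\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:high}]
Since $b_j^2\ge N_j/2$, Lemma \ref{lem:edge} allows us to consider the $Z_{j_i}$. Given $\mcg$, they are linear forms in the i.i.d. variables $W_k$, and their coefficients tend to zero uniformly by \eqref{eq:g}. By \eqref{eq:cov} and Lemma \ref{lem:birth}(ii), their conditional covariance matrix tends in probability to $\frac12\mathrm{Id}_{2r}$. Lindeberg's theorem gives the first claim. Under the assumptions of the converse, Theorem \ref{theo:low} applies along a subsequence. The convergence of types theorem then excludes a Gaussian limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cons} in the case $N_m\to\infty$]
We claim that, for admissible weights, and for $g(z)=|z|^2$ or $g(z)=\log|z|^2$,
\begin{equation}\label{eq:lln}
\frac1m\sum_{j=1}^mw_j\,g(D_{n,j}/b_j)\ \stackrel P\longrightarrow\ \int g\,d\mcn\int_0^1w(u)\,du .
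\end{equation}
By Lemma \ref{lem:edge}, we may replace $D_{n,j}/b_j$ with $Z_j$. Fix $\eta>0$. Theorem \ref{theo:high} holds for all sequences of indices, hence uniformly over pairs $j\ne j'$ in $(\eta m,m]$. For bounded continuous $g$, Chebyshev's inequality then gives the analogue of \eqref{eq:lln} for the sum over $j>\eta m$.

This extends to our two functions by uniform integrability. For $|z|^2$, uniform integrability follows from $\esp|Z_j|^2=1=\int|z|^2d\mcn$. For the logarithm, it holds on $\Omega^*$ by \eqref{eq:smallZ}. Finally, \eqref{eq:smallZ} and \eqref{eq:potter} give $\esp[\ind_{\Omega^*}|g(Z_j)|]\le C\{1+\log(m/j)\}$. The terms $j\le\eta m$ are therefore negligible as $\eta\to0$, which proves \eqref{eq:lln}.

Taking $w_j=\nu_j$ gives $\hat d_\gph-d_n^\gph\to0$. Next, $\hat d_\gse$ is the zero of the increasing function
\begin{equation}\label{eq:score}
\Psi_n(\delta)=\frac1m\sum_{j=1}^mw_j(\delta)\frac{I_j}{f(x_j)},\qquad w_j(\delta)=\nu_j\rme^{2\delta\nu_j-2d}\frac{f(x_j)}{f(x_m)} .
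\end{equation}
For $\delta>d-1/2$, these weights are admissible with limit $(1+\log u)(\rme u)^{2(\delta-d)}$. The integral of this limit has the sign of $\delta-d$. By \eqref{eq:lln}, $\hat d_\gse$ is consistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cons} in the case $a_nx_m\to\ell<\infty$]
We claim that, for admissible weights and the same two functions $g$,
\begin{equation}\label{eq:erg}
\frac1m\sum_{j=1}^mw_j\,g(D_{n,j}/a_n)\ \Rightarrow\ \int_0^1w(u)\,\esp\bigl[g(Y(\ell u))\bigm|(t_i,W_i)_{i\ge1}\bigr]\,du .
\end{equation}

First consider $D_j^\epsilon$ and a continuous function $g$. Use Lemma \ref{lem:pp} with $j=1$ and Skorokhod's representation. We may assume that the triples $(T_k/a_n,W_k,S_k/n)$ with $T_k>\epsilon a_n$ converge almost surely to the triples $(t_i,W_i,U_i)$ with $t_i>\epsilon$, say $i\le r$. Uniformly in $j\le m$,
\[
D_j^\epsilon/a_n=\sum_{i\le r}W_i\,s(\ell j/m,t_i)\,\rme^{2\rmi\pi jv_{n,i}}+o(1).
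\]
Here $v_{n,i}$ is the value of $\{S_k+(T_k-1)/2\}/n$ for the $i$th triple, so that $v_{n,i}\to U_i$. For $h\in\Zset^r\setminus\{0\}$, almost surely $\sum_ih_iU_i\notin\Zset$. Hence, for every $u\in(0,1]$,
\[
\Bigl|\frac1m\sum_{j\le um}\rme^{2\rmi\pi j\langle h,v_n\rangle}\Bigr|\le\frac1{m|\sin\pi\langle h,v_n\rangle|}\to0 .
\]
By Weyl's criterion, the points $(j/m,\,jv_n\bmod1)$, $j\le m$, become equidistributed in $[0,1]\times(\Rset/\Zset)^r$. This proves \eqref{eq:erg} with $D_j^\epsilon$ in place of $D_{n,j}$, and with $Y$ truncated to $t_i>\epsilon$.

By \eqref{eq:trunc} and Lemma \ref{lem:edge}, we can remove the truncation when $g$ is bounded and Lipschitz. Karamata's theorem gives $\esp[\max_j|D_j^1|]\le Ca_n$. Hence $m^{-1}\sum|w_j||D_{n,j}/a_n|^2=O_P(1)$, and the Cauchy-Schwarz inequality removes the truncation for $g(z)=|z|^2$ as well.

For the logarithm, we have $\esp|\tilde D_j|\le Ca_n$. Together with \eqref{eq:small} at $r=ca_n$, this gives
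\[
\pr\bigl(\bigl|\log|\tilde D_j/a_n|\bigr|>y,\ \Omega^*\bigr)\le C\rme^{-y},\qquad y>0,\ j\le m .
\]
By Theorem \ref{theo:low}, $\log|Y(\ell u)|$ satisfies the same tail bound for $0\le u\le1$. We may thus approximate the logarithm by its truncations at levels $\pm y$, which are bounded and Lipschitz. With Lemma \ref{lem:edge}, this proves \eqref{eq:erg}.

Taking $w_j=\nu_j$ gives the limit of $\hat d_\gph$. For GSE, take $w_j=\nu_j\rme^{2\delta\nu_j}$ with $\delta>-1/2$. The limit in \eqref{eq:erg} is $\int_0^1(1+\log u)(\rme u)^{2\delta}H_1(\ell u)\,du$. The function $H_1$ is continuous, and positive at zero and almost everywhere. This integral therefore increases strictly from $-\infty$ to $+\infty$ as $\delta$ runs over $(-1/2,\infty)$. Since $\hat d_\gse\le\delta$ if and only if $\sum_jw_jI_j\ge0$, we obtain $\hat d_\gse\Rightarrow\Delta_\gse(\ell)$.

If $\ell=0$, both limits vanish. Let $\ell>0$ and $0<\eta<1$. For small $\epsilon$, the event $\{t_1\le\epsilon\}$ has positive probability, and on it $1-\eta\le s(u,t_i)/t_i\le1$ for all $i$ and all $u\le\ell$. On this event,
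\[
(1-\eta)^2\le H_1(u)/H_1(0)\le1,\qquad2\log(1-\eta)\le H_0(u)-H_0(0)\le0 .
\]
For the second bound, note that $\log(|z|^2+\varepsilon)$ is subharmonic and Lipschitz. Its mean at $z=\sum\lambda_i\rme^{2\rmi\pi U_i}$ is therefore nondecreasing in the moduli $|\lambda_i|$. Then let $\varepsilon\downarrow0$. These bounds show that both limits are arbitrarily close to $0$ with positive probability, so neither equals $d$ almost surely.

Finally, if $N_m\not\to\infty$, the present case holds along a subsequence. Neither estimator is then consistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:clt}]
The derivative $\Psi_n'$ of \eqref{eq:score} is convex. By \eqref{eq:lln}, it converges in probability at each $\delta$ near $d$, hence uniformly near $d$. The limit is continuous and equals $2\int_0^1(1+\log u)^2du=2$ at $d$. By consistency and the mean value theorem,
\begin{equation}\label{eq:gselin}
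\hat d_\gse-d_n^\gse=-\{\tfrac12+o_P(1)\}\,\Psi_n(d_n^\gse).
\end{equation}
The weights $w_j(d_n^\gse)$ sum to zero by the definition of $d_n^\gse$. They are strongly admissible with limit $1+\log u$.

Suppose that $\kappa<\infty$. Since $\sum\nu_j=0$, we have the identity
\[
\sum_j\nu_j\log|Z_j|^2=\sum_j\nu_j\psi(\hat Z_j)+\theta^{-1}\sum_j\nu_j|Z_j|^2 .
\]
Lemmas \ref{lem:edge} and \ref{lem:log} then give
\[
\hat d_\gph-d_n^\gph=-\{\tfrac12+o_P(1)\}\,\frac1m\sum_j\nu_j|Z_j|^2+o_P(N_m^{-1/2}).
\]
Use Lemma \ref{lem:edge} in \eqref{eq:gselin} as well. Now apply Lemma \ref{lem:quad} to the weights $\nu_j$, and to the weights $w_j(d_n^\gse)-\nu_j$, whose limit is zero. This proves the joint convergence.

To see that $V(\alpha)>0$, note that $c_\alpha K_\alpha(u,v)=\alpha\int_0^\infty(1-\cos tu)(1-\cos tv)t^{-\alpha-1}dt$. Hence
\[
V(\alpha)=\frac\alpha{4c_\alpha}\int_0^\infty G(t)^2t^{-\alpha-1}dt,\qquad G(t)=\int_0^1(1+\log u)u^{-\alpha}(1-\cos tu)\,du .
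\]
This is positive, since $G(t)\sim(2-\alpha)t^2/\{2(3-\alpha)^2\}$ as $t\to0$.

Suppose now that $\esp[W^4]=\infty$. Relations \eqref{eq:gselin} and \eqref{eq:diag} still hold. For the weights $w_j(d_n^\gse)$, we have $N_m\Xi(t/x_m)\to G(t)$ locally uniformly. By Lemma \ref{lem:birth}(i), with probability tending to one, at least $cN_m$ indices $k$ have $x_mT_k$ in a fixed compact interval on which $G>0$. For these indices, $N_m^{1/2}\Xi(T_k)\asymp N_m^{-1/2}$. By Fatou's lemma, $(1-|\esp\,\rme^{\rmi uW^2}|^2)/u^2\to\infty$ as $u\to0$. Conditioning on $\mcg$, we see that the characteristic function of $N_m^{1/2}\sum_kW_k^2\Xi(T_k)$ tends to zero at every nonzero point. The modulus of this variable therefore tends to infinity in probability.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{theo:minimax}]
All bounds below are uniform over $\mathcal C_n$. Since $\int_{-\pi}^\pi(1-\cos x)f(x)\,dx=1/\mu$, the mean $\mu$ is bounded. Hence $q(x)\asymp x^\alpha$ near zero, and $\bar F(t)\le t\int_0^{2/t}q(x)\,dx\le Ct^{-\alpha}$. So $\esp[T^{1+s}]$ is bounded for some $s\in(0,1)$. It follows that $\pr(\Omega)\to1$ and that $\esp[E_0^s]$ is bounded. Moreover, $x_m^\beta\asymp r_n\asymp N_m^{-1/2}$.

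Take $\delta=d\pm\Lambda r_n$ in \eqref{eq:score}. The error bounds in \eqref{eq:diag}, in \eqref{eq:var} and in the quadratic part of Lemma \ref{lem:edge} use only these facts, the martingale variances and Parseval's identity. They give
\[
\Psi_n(\delta)=\frac\theta m\sum_jw_j(\delta)+O_P(r_n),
\]
where, for large $n$, the remainder is bounded in probability independently of $\Lambda$. Since $\sum\nu_j=0$,
\[
\frac1m\sum_jw_j(\delta)=\pm2\Lambda r_n\{1+o(1)\}+O(x_m^\beta).
\]
For large $\Lambda$, the increasing function $\Psi_n$ thus changes sign between $d-\Lambda r_n$ and $d+\Lambda r_n$ with probability close to one.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{theo:minimax}]
Write $\alpha=\alpha_0$. For $1<a<2$ and $0\le x\le\pi$, we have the Fourier expansion
\[
q_a(x):=(2\sin\tfrac x2)^a=\sum_{k\ge1}\pi_a(k)(1-\cos kx),\qquad
\pi_a(k)=\frac{2\Gamma(a+1)\sin(\pi a/2)\,\Gamma(k-a/2)}{\pi\,\Gamma(k+1+a/2)} .
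\]
Locally uniformly in $a$, $\pi_a(k)\asymp k^{-1-a}$ and $\partial_a\log\pi_a(k)=-\log k+O(1)$. Let $t=n^{1/(2\beta+\alpha)}$ and $\epsilon=\eta t^{-\beta}=\eta r_n$, with $\eta$ small. Set $\pi'=t^\epsilon\pi_{\alpha+\epsilon}$. Then
\begin{equation}\label{eq:pert}
|\pi'(k)/\pi_\alpha(k)-1|\le C\epsilon\,(1+|\log(k/t)|),\qquad k\ge1 .
\end{equation}
Define $\tilde\pi$ to be $\pi_\alpha$ on $[1,t]$, $(1+\lambda)\pi'$ on $(t,2t]$, and $\pi'$ on $(2t,\infty)$. Choose $\lambda$ so that $\sum k^2\{\tilde\pi(k)-\pi'(k)\}=0$. By \eqref{eq:pert}, $\lambda=O(\epsilon)$. Let $p_0$ and $p_1$ be the laws of $T$ proportional to $\pi_\alpha$ and $\tilde\pi$. Their memory parameters are $d_0$ and $d_0-\epsilon/2$.

Clearly $p_0\in\mathcal C_n$. To check that $p_1\in\mathcal C_n$, let $\tilde q(x)=\sum\tilde\pi(k)(1-\cos kx)$ and $q^*=t^\epsilon q_{\alpha+\epsilon}$. If $x\le1/t$, the choice of $\lambda$ gives
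\[
|\tilde q(x)-q^*(x)|\le x^4\sum_{k\le2t}k^4|\tilde\pi(k)-\pi'(k)|\le C\epsilon x^4t^{4-\alpha}\le C\epsilon(tx)^\beta q^*(x).
\]
If $x>1/t$, then $|\tilde q(x)-q_\alpha(x)|\le C\epsilon t^{-\alpha}\le C\epsilon q_\alpha(x)$ and $|q_\alpha(x)/q^*(x)-1|\le C\epsilon\log(\rme tx)$. In both cases $|\tilde q(x)/q^*(x)-1|\le C\eta x^\beta$. Since $t^\epsilon\to1$, we conclude that $p_1\in\mathcal C_n$ when $B$ is large enough.

By \eqref{eq:pert},
\[
\sum_k\bigl(\sqrt{p_1(k)}-\sqrt{p_0(k)}\bigr)^2\le C\epsilon^2t^{-\alpha}=C\eta^2/n,\qquad\sum_kk\,|p_1(k)-p_0(k)|\to0 .
\]
The sample is a function of the shocks, of $T_1,\dots,T_n$, and of an independent initial condition. In the Taqqu-Levy model this condition is $S_1$, with $\pr(S_1=u)=\pr(T\ge u)/\mu$. In the Parke model it is the sequence $(T_{-s}\vee(s+1))_{s\ge0}$. In both cases, the total variation distance between its two laws is at most $C\sum k|p_1(k)-p_0(k)|$.

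By the product bound for the Hellinger distance, the total variation distance between the two laws of the sample is at most $C\eta+o(1)$. This is at most $1/2$ for small $\eta$. Every estimator therefore errs by at least $\epsilon/4$, with probability at least $1/4$, under one of the two laws.
\end{proof}

\section*{References}
{\small\parindent0pt\parskip3pt

Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1989). \emph{Regular Variation}. Cambridge University Press.

Chen, Z.-G. and Hannan, E.J. (1980). The distribution of periodogram ordinates. \emph{J. Time Ser. Anal.} 1, 73--82.

Dalla, V., Giraitis, L. and Hidalgo, J. (2006). Consistent estimation of the memory parameter for nonlinear time series. \emph{J. Time Ser. Anal.} 27, 211--251.

Deo, R., Hsieh, M., Hurvich, C.M. and Soulier, P. (2006). Long memory in nonlinear processes. In \emph{Dependence in Probability and Statistics}. Springer. arXiv:0706.1836.

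Doukhan, P., Roueff, F. and Rynkiewicz, J. (2020). Spectral estimation for non-linear long range dependent discrete time trawl processes. arXiv:2001.02579.

Fa\"y, G. (2010). Moment bounds for non-linear functionals of the periodogram. \emph{Stochastic Process. Appl.} 120. arXiv:0807.5096.

Fa\"y, G., Roueff, F. and Soulier, P. (2007). Estimation of the memory parameter of the infinite-source Poisson process. \emph{Bernoulli} 13, 473--491.

Gaigalas, R. and Kaj, I. (2003). Convergence of scaled renewal processes and a packet arrival model. \emph{Bernoulli} 9, 671--703.

Geweke, J. and Porter-Hudak, S. (1983). The estimation and application of long memory time series models. \emph{J. Time Ser. Anal.} 4, 221--238.

Giraitis, L., Robinson, P.M. and Samarov, A. (1997). Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long range dependence. \emph{J. Time Ser. Anal.} 18, 49--60.

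Hall, P. and Heyde, C.C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Hall, P. and Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} 12, 1079--1084.

Hsieh, M., Hurvich, C.M. and Soulier, P. (2007). Asymptotics for duration-driven long range dependent processes. \emph{J. Econometrics} 141, 913--949. arXiv:0705.2701.

Hurvich, C.M., Deo, R. and Brodsky, J. (1998). The mean squared error of Geweke and Porter-Hudak's estimator of the memory parameter of a long-memory time series. \emph{J. Time Ser. Anal.} 19, 19--46.

K\"unsch, H.R. (1987). Statistical aspects of self-similar processes. In \emph{Proc. First World Congress of the Bernoulli Society}, vol. 1, 67--74.

Liu, M. (2000). Modeling long memory in stock market volatility. \emph{J. Econometrics} 99, 139--171.

Mikosch, T., Resnick, S., Rootz\'en, H. and Stegeman, A. (2002). Is network traffic approximated by stable L\'evy motion or fractional Brownian motion? \emph{Ann. Appl. Probab.} 12, 23--68.

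Parke, W.R. (1999). What is fractional integration? \emph{Rev. Econ. Statist.} 81, 632--638.

Robinson, P.M. (1995a). Log-periodogram regression of time series with long range dependence. \emph{Ann. Statist.} 23, 1048--1072.

Robinson, P.M. (1995b). Gaussian semiparametric estimation of long range dependence. \emph{Ann. Statist.} 23, 1630--1661.

Tao, T. and Vu, V. (2006). \emph{Additive Combinatorics}. Cambridge University Press.

Taqqu, M.S. and Levy, J.B. (1986). Using renewal processes to generate long-range dependence and high variability. In \emph{Dependence in Probability and Statistics}, 73--89. Birkh\"auser.

Velasco, C. (2000). Non-Gaussian log-periodogram regression. \emph{Econometric Theory} 16, 44--79.
\par}

\end{document}
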